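# Rogers–Ramanujan type identities of levels 13 and 31

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two conjectures of Hakimoglu-Brown on Nahm sums of rank two. The first consists of three Rogers–Ramanujan type identities modulo 13. The second expresses the cube root of the McKay–Thompson series $T_{31A}$ as a double sum with positive terms. We also evaluate the dual sums. We first prove that the sum sides are modular, using a symmetry of order three of their $q$-difference equations and a state integral. The identities then follow from one Fourier coefficient.

## 1. Introduction

### 1.1. Summary

We prove identities such as
$$
\sum_{r,s\ge0}\frac{q^{2r^2+13rs+26s^2}\,(1+q^{2r+13s+1})}{(q;q)_r\,(q^{13};q^{13})_s}=\frac1{(q,q^5,q^8,q^{12};q^{13})_\infty}
$$
by establishing the modularity of the left side directly. The sums satisfy a system of linear $q$-difference equations with three features.

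- It has a symmetry of order three, and some of the eigenspaces are lines.
- It defines a vector bundle on an abelian surface. Up to a scalar, there is only one map between the bundles at $\tau$ and at a modular transform of $\tau$.
- This map is given by an integral that continues across the real $\tau$-axis.

The map respects the eigenlines, and on each of them it is an elementary function.

### 1.2. Motivation

Write $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(\tau)$ and $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$, and let $\mathbb H$ be the upper half-plane. For a positive even integer $a$, put
$$
N=a^2-a+1,\qquad Q(r,s)=\tfrac a2r^2+Nrs+\tfrac{aN}2s^2,
$$
$$
F(u,v;q)=\sum_{r,s\ge0}\frac{q^{Q(r,s)}u^rv^s}{(q;q)_r(q^N;q^N)_s},\qquad F_{m,n}=F(q^m,q^{Nn};q).
$$
These are the Nahm sums of the symmetrizable matrix $\left(\begin{smallmatrix}a&1\\N&a\end{smallmatrix}\right)$; see [Za, Mi1].

For $a=2$ they are the sum sides of the Kanade–Russell identities modulo 9 [KR, Ku]. Those identities were open for more than a decade, until the recent proofs of Mizuno [Mi2] and Xia [Xi].

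Hakimoglu-Brown singled out the cases $a=4$ and $a=6$ through dilogarithm identities in cubic fields. He conjectured evaluations for both [HB1, Conj. 6.1], [HB2, Conj. 1.2]. He checked them through $q^{800}$ and $q^{2000}$ respectively, and matched the leading asymptotics at $q=1$. He also proved that for $a=6$ no single Nahm sum is modular, so linear combinations are unavoidable.

### 1.3. The identities

Our first two theorems are these conjectures.

**Theorem 1.1.** *For $a=4$, $N=13$,*
$$
\begin{aligned}
F_{0,0}+qF_{2,1}&=1/(q,q^5,q^8,q^{12};q^{13})_\infty,\\
F_{0,0}+q^6F_{7,2}&=1/(q^2,q^3,q^{10},q^{11};q^{13})_\infty,\\
F_{4,1}+q^4F_{6,2}&=1/(q^4,q^6,q^7,q^9;q^{13})_\infty.
\end{aligned}
$$

Let $G(q)=1/(q,q^4;q^5)_\infty$ and $H(q)=1/(q^2,q^3;q^5)_\infty$ be the Rogers–Ramanujan functions.

**Theorem 1.2.** *For $a=6$, $N=31$,*
$$
F_{0,0}+q^2F_{5,1}+q^8F_{9,2}+q^9F_{11,2}=H(q)G(q^{31})-q^6G(q)H(q^{31})=(q\,T_{31A})^{1/3}.
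$$

Here $T_{31A}=q^{-1}+3q+\cdots$ is the normalised Hauptmodul of $\Gamma_0(31)^+$ [CN]. The second equality is known; see [HB2, §3].

### 1.4. Modularity and the dual sums

From now on $a\in\{4,6\}$. Call a cube root of unity $\zeta$ *exceptional* if $a=4$ and $\zeta\ne1$, or if $a=6$ and $\zeta=1$. For such $\zeta$ put
$$
f_\zeta=\begin{cases}F_{0,0}-\zeta qF_{2,1}-\zeta^2q^6F_{7,2}&(a=4),\\ F_{0,0}+q^2F_{3,1}-q^{22}F_{16,3}&(a=6).\end{cases}\tag{1}
$$
Let $\Gamma=\Gamma_0(N)^+\subset \mathrm{PSL}_2(\mathbb R)$ be the Fricke group. It is generated by its coset $\Gamma^-=\Gamma\setminus\Gamma_0(N)$, which consists of the maps
$$
\gamma\tau=\frac{N\alpha\tau+\beta}{N(c\tau+d)},\qquad \alpha,\beta,c,d\in\mathbb Z,\quad N\alpha d-\beta c=1.\tag{2}
$$
Note that $c\neq0$.

**Theorem 1.3.** *There is a real number $\lambda$ such that the functions $\hat f_\zeta=q^{-\lambda}f_\zeta$ have the following property. For every $\gamma\in\Gamma^-$, the quotient $\hat f_{\bar\zeta}(\gamma\tau)/\hat f_\zeta(\tau)$ is a constant of modulus one.*

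The dual sums belong to the inverse matrix. Put $Q^*(m,n)=Q(m,-n)/(a-1)$. For $\ell\in\mathbb Z/(a-1)$, let $w_\ell(m,n)=q^{Q^*(m,n)}$ if $m-n\equiv\ell$, and $w_\ell(m,n)=0$ otherwise. Define
$$
K^\ell_{m,n}=\sum_{r,s\ge0}\frac{w_\ell(m+r,n+s)}{(q;q)_r(q^N;q^N)_s},\qquad \Theta_\ell=\sum_{m,n\in\mathbb Z}w_\ell(m,n),
$$
$$
g^\ell_\zeta=\begin{cases}K^\ell_{0,0}-\zeta^2 q^{-1}K^\ell_{2,1}-\zeta q^{-6}K^\ell_{7,2}&(a=4),\\ K^\ell_{0,0}+q^{-2}K^\ell_{3,1}-q^{-22}K^\ell_{16,3}&(a=6).\end{cases}
$$

**Theorem 1.4.** *(a) For all $\ell$ and all exceptional $\zeta$,*
$$
f_\zeta\, g^\ell_\zeta=\frac{\Theta_\ell}{(q;q)_\infty(q^N;q^N)_\infty}.
$$
*(b) For $a=6$, the functions $A_\ell=q^{-1}g_1^\ell$ satisfy $A_{-\ell}=A_\ell$ and*
$$
A_\ell\Big(\frac{-1}{31\tau}\Big)=\frac1{\sqrt5}\sum_{k\bmod 5}\mathbf e\Big(\frac{k\ell}5\Big)A_k(\tau),\qquad A_0^2+4A_1A_2=(T_{31A}+1)^2-4 .
$$

We add three comments.

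1. A three-component Fricke law for a dual combination, and a quadratic identity with this right side, were proposed in [HB2].

2. We use the technique of Garoufalidis and Wheeler [GW]: a state integral, combined with the duality $q\leftrightarrow q^{-1}$, continues the cocycle of a $q$-difference equation across the real axis. Wheeler [Wh] applied state integrals to the modular behaviour of Nahm sums. State integrals with an additional finite cyclic variable appear in [AK2, Di]. The quantum dilogarithm attached to a general element of $\mathrm{SL}_2(\mathbb Z)$ appears in [GW, RW].

3. Our symmetry of order three is a two-variable relative of the triality of the quantum dilogarithm; see for instance [DGG]. The new steps are the computation of its eigenspaces (§2.3), the uniqueness statement (§3.2), and the passage from an eigenline to a modular function (§5).

## 2. The $q$-difference equations

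### 2.1. Solutions

Fix $(u,v,q)\in(\mathbb C^\times)^3$. On functions $y:\mathbb Z^2\to\mathbb C$, let $T$ and $S$ be the shifts $m\mapsto m+1$ and $n\mapsto n+1$. Let $\mathsf u$ and $\mathsf v$ be multiplication by $q^mu$ and $q^{Nn}v$. Put
$$
D_1=1-T-q^{a/2}\,\mathsf u\,T^aS,\qquad D_2=1-S-q^{aN/2}\,\mathsf v\,T^NS^a .
$$
Each term of $D_1$ commutes with each term of $D_2$. Let $\mathrm{Sol}(u,v;q)$ be their common kernel. For $|q|<1$ it contains
$$
\mathbf F(u,v;q):(m,n)\mapsto F(q^mu,q^{Nn}v;q).
$$
For $\nu\in\mathbb Z^2$, the translation $t_\nu y=y(\cdot+\nu)$ maps $\mathrm{Sol}(u,v;q)$ onto $\mathrm{Sol}(q^{\nu_1}u,q^{N\nu_2}v;q)$.

A *row* of $y$ is a sequence $y(\cdot,n)$. The equation $D_1y=0$ reads $T^aSy=q^{-a/2}\mathsf u^{-1}(1-T)y$, so it determines each row from the previous one. Suppose that it holds for $n\ge0$. Iterating it and using $N+a=a^2+1$, we find $T^aD_2y=\mathcal Dy$ on row $0$, where
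$$
\mathcal D=T^a-q^{-a/2}\mathsf u^{-1}(1-T)-q^{-a(a-1)/2}\,v\,T\big(\mathsf u^{-1}(1-T)\big)^a=\sum_{k=0}^{a+1}p_k(\mathsf u)T^k .\tag{3}
$$
Up to a sign and a power of $q$, we have $p_0(u)=u^{-1}$ and $p_{a+1}(u)=vu^{-a}$.

**Lemma 2.1.** *Any $a+1$ consecutive values in one row are coordinates on $\mathrm{Sol}(u,v;q)$. All other values are linear combinations of these, with coefficients in $\mathbb Z[u^{\pm1},v^{\pm1},q^{\pm1}]$.*

*Proof.* By translation we may use row $0$. The given values extend uniquely to a row annihilated by $\mathcal D$. Define the rows $n>0$ by $D_1y=0$. Then $D_2y$ vanishes on row $0$ and is annihilated by $D_1$, so it vanishes for $n\ge0$. Define the rows $n<0$ successively by $D_2y=0$. Then $D_1y$ vanishes for $n\ge 0$ and is annihilated by $D_2$, so it vanishes everywhere. Every step was forced, and we divided only by monomials. ∎

### 2.2. Duality

For $y'\in\mathrm{Sol}(u,v;q^{-1})$ and $y\in\mathrm{Sol}(u,v;q)$, define
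$$
\{y',y\}=\sum_{m=1}^{a+1}q^{a/2-m}u\,y'(m,1)\sum_{k=m}^{a+1}p_k(q^{-m}u)\,y(k-m,0).\tag{4}
$$

**Lemma 2.2.** *(a) This pairing is perfect, and $\{t_{-\nu}y',t_\nu y\}=\{y',y\}$.*

*(b) If $q$ is not a root of unity, then $\{\mathbf F(u,v;q^{-1}),\mathbf F(u,v;q)\}=1$ as a formal series in $u,v$.*

*Proof.* In the coordinates of Lemma 2.1 the matrix of (4) is triangular, with values of $p_{a+1}$ times monomials on the diagonal. So the pairing is perfect.

The function $z(m,n)=y'(-m,-n)$ is annihilated by the transposes $D_1^t$ and $D_2^t$. In particular
$$
z(m,n)-z(m-1,n)=q^{m-a/2}u\,z(m-a,n-1).\tag{5}
$$
Call $h$ *finite* if it is defined on a half-plane $n\ge n_0$, satisfies $D_1h=0$, and has finitely supported rows. For finite $h$, equation (5) shows that
$$
[z,h]=\sum_m z(m,n)\big(h(m,n)-h(m+1,n)\big)
$$
is independent of $n$. The terms of $D_2$ commute with $T$ and with $D_1$. Hence $[z,D_2h]=[D_2^tz,h]=0$.

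Let $y^+$ be a solution of $D_1y^+=0$ on a half-plane, each of whose rows equals $y$ for $m\gg0$ and $0$ for $m\ll0$. Then $D_2y^+$ is finite, and two choices of $y^+$ differ by a finite function. So $[z,D_2y^+]$ is independent of the choice, and is therefore invariant under translation. Choose $y^+$ with row $0$ equal to $1_{m\ge0}\,y(m,0)$. By (5) and (3),
$$
[z,D_2y^+]=\sum_m q^{m+a/2}u\,z(m,-1)\,(\mathcal Dy^+)(m,0)=\{y',y\}.\tag{6}
$$
This proves (a).

By (a), the series in (b) is invariant under $u\mapsto qu$ and $v\mapsto q^Nv$, so it is constant. Setting $v=0$ and then $u=0$ in (4) gives the value $1$. ∎

### 2.3. A symmetry of order three

Put $\rho(u,v)=(u',v')=(u^{a-1}v^{-1},\,u^Nv^{-a})$ and
$$
\sigma(m,n)=\Big((a-1)m-Nn+\tfrac{N+1}2,\ m-an+\tfrac a2\Big),
$$
$$
\psi(m,n)=\tfrac12\big((a-1)m^2+Nm\big)-Nmn+\tfrac{aN}2n(n-1)+\psi_0 ,
$$
where $\psi_0=6$ for $a=4$ and $\psi_0=22$ for $a=6$. Both $\rho$ and $\sigma$ have order three. Define
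$$
(Ry)(m,n)=(-1)^{m+1}q^{\psi(m,n)}\,u'^{\,m}v'^{\,-n}\,y(\sigma(m,n)).
$$

**Lemma 2.3.** *$R$ is an isomorphism from $\mathrm{Sol}(u',v';q)$ to $\mathrm{Sol}(u,v;q)$. On $\mathrm{Sol}(1,1;q)$ it satisfies $R^3=1$.*

*Proof.* Let $(m',n')=\sigma(m,n)$. Direct substitution gives the following increments.

| Increment of $(m,n)$ | Increment of $\sigma$ | Increment of $\psi$ |
|---|---|---|
| $(1,0)$ | $(a-1,1)$ | $m'+a/2-1$ |
| $(a,1)$ | $(-1,0)$ | $-m-a/2$ |
| $(0,1)$ | $(-N,-a)$ | $N(a/2-n')$ |
| $(N,a)$ | $(-N,1-a)$ | $-N(n+n')$ |

Also $u'^a/v'=u^{-1}$ and $u'^N/v'^a=(vv')^{-1}$. It follows that $(D_1Ry)(m,n)$ is a monomial multiple of $(D_1y)(m'-1,n')$. Likewise $(D_2Ry)(m,n)$ is a monomial multiple of $(D_2y)(m'-N,n'-a)$.

For the last claim, $\psi+\psi\circ\sigma+\psi\circ\sigma^2=0$, and the first coordinates of $\nu,\sigma\nu,\sigma^2\nu$ add up to $9$ (for $a=4$) or $19$ (for $a=6$). ∎

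At $u=v=1$, the vector $\mathbf F+\zeta^{-1}R\mathbf F+\zeta^{-2}R^2\mathbf F$ lies in the $\zeta$-eigenspace of $R$. For exceptional $\zeta$, its value at $(0,0)$ is the series $f_\zeta$ of (1).

**Lemma 2.4.** *On $\mathrm{Sol}(1,1;q)$, the exceptional eigenvalues of $R$ have multiplicity $1$, and the other cube roots of unity have multiplicity $3$. For exceptional $\zeta$ there is an eigenvector $y_\zeta(q)$ with value $1$ at $(0,0)$, and all its values are Laurent polynomials in $q$.*

*Proof.* Suppose that $\zeta$ is exceptional, $Ry=\zeta y$ and $y(0,0)=0$. We show that $y=0$. The zero set of $y$ is $\sigma$-invariant. Moreover, if two of the three values in an equation $D_ky=0$ vanish, so does the third.

*The case $a=4$.* We have $(Ry)(3,1)=y(3,1)$, so $y(3,1)=0$. Using $\sigma$ and $D_1$, we find successively that $y$ vanishes at
$$
(2,1),\ (-1,0),\ (-2,0),\ (4,1),\ (1,0),\ (10,3).
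$$
The two equations at $(-3,-1)$ now give $y(-2,-1)=y(-3,-1)=y(-3,0)$. But $\zeta y(-3,0)=(Ry)(-3,0)=y(-2,-1)$. So $y(m,0)=0$ for $-3\le m\le1$.

*The case $a=6$.* Invariance gives
$$
-y(4,1)=y(5,1)=q^7y(10,2),\qquad -y(-4,-1)=y(-4,0)=q^{62}y(27,5).
$$
By $D_1$ at $(4,1)$ and $D_2$ at $(-4,-1)$, all six values vanish. Then $y$ vanishes successively at
$$
(-1,0),\ (-2,0),\ (3,1),\ (6,1),\ (-3,0),\ (1,0).
$$
Now $D_1$ gives $y(-9,-1)=y(-8,-1)=\dots=y(-4,-1)=0$, and $\sigma(-9,-1)=(2,0)$. So $y(m,0)=0$ for $-4\le m\le2$.

In both cases $y=0$ by Lemma 2.1. Since $R^3=1$, the eigenspaces form algebraic vector bundles over $q\in\mathbb C^\times$. An exceptional one has rank at most one by the above, and is nonzero because $f_\zeta=1+O(q)$. Evaluation at $(0,0)$ trivialises it, which gives $y_\zeta$. The remaining multiplicities follow because the total dimension is $a+1$ and $R$ is real for real $q$. ∎

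In particular
$$
\mathbf F+\zeta^{-1}R\mathbf F+\zeta^{-2}R^2\mathbf F=f_\zeta\,y_\zeta .\tag{7}
$$

### 2.4. Solutions near $u=v=0$

The series $F$ does not extend to $|q|=1$, but the normalised solution $\mathbf F^\circ=\mathbf F/F$ does.

**Lemma 2.5.** *There is $\epsilon>0$ such that $F(u,v;q)\neq0$ for $|u|,|v|\le\epsilon$ and $|q|<1$. For such nonzero $u,v$, the solution $\mathbf F^\circ$ extends continuously to $|q|=1$. If $|q|=1$ and $q$ is not a root of unity, then*
$$
\Pi(u,v;q)=\{\mathbf F^\circ(u,v;q^{-1}),\mathbf F^\circ(u,v;q)\}
$$
*is holomorphic at $u=v=0$, with value $1$.*

*Proof.* The power series $r_1=\mathbf F^\circ(1,0)$ and $r_2=\mathbf F^\circ(0,1)$ satisfy
$$
r_1=1-q^{a/2}u\,\mathbf F^\circ(a,1),\qquad r_2=1-q^{aN/2}v\,\mathbf F^\circ(N,a).
$$
For $m,n\geq 0$, the value $\mathbf F^\circ(m,n)$ is a product of values of $r_1,r_2$ at points $(q^ku,q^{Nl}v)$ with $k,l\ge0$. So this is a fixed point equation for $(r_1,r_2)$, and it has a unique formal solution.

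Consider pairs of functions that are continuous on $|u|,|v|\le\epsilon$, $|q|\le1$, holomorphic in $u,v$, and within $1/2$ of the constant $1$. For small $\epsilon$ the right side is a contraction of this set. Its fixed point gives the extension.

For $|q|<1$ we have $F(qu,q^Nv)=r_1(u,v)r_2(qu,v)F(u,v)$. A zero of $F$ would thus produce zeros tending to the origin, where $F=1$. Finally, by Lemma 2.2(b), the Laurent series of $\Pi$ is $1/(F(u,v;q)F(u,v;q^{-1}))$. ∎

## 3. A vector bundle on an abelian surface

### 3.1. Definition

Let $\tau\in\mathbb H$, $(u,v)=(\mathbf e(x_1),\mathbf e(x_2))$ and
$$
\Lambda=(\mathbb Z+\tau\mathbb Z)\times(\mathbb Z+N\tau\mathbb Z),\qquad X=\mathbb C^2/\Lambda .
$$
The spaces $\mathrm{Sol}(u,v;q)$, glued by the maps $t_\nu$, form a holomorphic vector bundle $V$ on $X$. By Lemma 2.2, the spaces $\mathrm{Sol}(u,v;q^{-1})$ form its dual.

A section of $V$ is determined by its value at $(m,n)=(0,0)$, which is a Laurent series $\sum c_{r,s}u^rv^s$. The equations say that $(1-q^r)c_{r,s}$ and $(1-q^{Ns})c_{r,s}$ are powers of $q$ times $c_{r-1,s}$ and $c_{r,s-1}$, respectively. Hence
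$$
H^0(X,V)=\mathbb C\,\mathbf F.\tag{8}
$$

We describe a line bundle by the multipliers of its sections under $u\mapsto qu$ and $v\mapsto q^Nv$. Constant multipliers give $\mathrm{Pic}^0(X)$. Let $L(k,l)$ stand for any line bundle whose multipliers are constant multiples of $u^kv^{-1}$ and $u^{-N}v^l$.

The map $\rho$ descends to $X$. By the first and third rows of the table, $R$ and $R^{-1}$ induce isomorphisms
$$
L(a-1,a)\otimes\rho^*V\cong V,\qquad L(a,a-1)\otimes(\rho^{-1})^*V\cong V.\tag{9}
$$

Now fix $\gamma$ as in (2), and put $j=c\tau+d$. A tilde marks the objects attached to $\tilde\tau=\gamma\tau$. The map
$$
(\tilde x_1,\tilde x_2)=\Big(\frac{x_2}{Nj},\frac{x_1}{j}\Big)
$$
carries $\Lambda$ to $\tilde\Lambda$. We use it to regard $\tilde V$ as a bundle on $X$. It interchanges the two fibrations of $X$, and substitution gives $\tilde\rho=\rho^{-1}$.

Let $\theta(z;q)=(qz,z^{-1};q)_\infty$. Let $C_1,C_2,\Delta_1,\Delta_2$ be the divisors of $\theta(u;q)$, $\theta(v;q^N)$, $\theta(u/v;q)$ and $\theta(v/u^N;q^N)$. Comparing multipliers, we have modulo $\mathrm{Pic}^0(X)$
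$$
L(k,l)\equiv-\Delta_1-(k-1)C_1+(N-l)C_2\equiv-\Delta_2-(l-1)C_2+(N-k)C_1 .
$$
Our identification interchanges $C_1$ with $C_2$ and $\Delta_1$ with $\Delta_2$. Therefore
$$
\tilde L(k,l)\equiv L(l,k)\pmod{\mathrm{Pic}^0(X)}.\tag{10}
$$

### 3.2. Uniqueness

**Proposition 3.1.** *Let $V',V''\in\{V,\tilde V\}$ and $M\in\mathrm{Pic}^0(X)$, and let $\Omega:V'\to V''\otimes M$ be a nonzero homomorphism. Then $M$ is trivial, and $\Omega$ maps the section $\mathbf F$ of $V'$ to a nonzero multiple of the section $\mathbf F$ of $V''$. In particular $\dim\mathrm{Hom}(V',V'')\le1$.*

*Proof.* **Step 1.** Let $C$ be a fibre of either projection of $X$. We show that $V|_C\otimes M_0$ has no nonzero section when $M_0$ is a nontrivial line bundle of degree zero on $C$.

We need a growth estimate. Let $b(n)$ be a nonzero solution of $b(n)-b(n+1)=Bp^nb(n+a)$, where $B\neq0$ and $0<|p|<1$. Then
$$
\max_{0\le n<a}|b(n-k)|\ge|p|^{-k^2/(2a)+O(k)}\qquad(k\to+\infty).\tag{11}
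$$
Indeed, $b^*(n)=|p|^{n^2/(2a)}|b(n)|$ satisfies $b^*(n+a)\le \mathrm{const}\cdot\max(b^*(n),b^*(n+1))$ for $n\le0$, and $b$ cannot vanish at $a$ consecutive integers.

Suppose that $C$ is a curve $v=\mathrm{const}$. A section has the form $y(m,n)=\sum_k b_k(n)(\chi q^k)^mu^k$, where $\chi\notin q^{\mathbb Z}$ and the series converges on $\mathbb C^\times$. The equations give
$$
(1-\chi q^k)\,b_k(n)=q^{a/2}(\chi q^{k-1})^a\,b_{k-1}(n+1),
$$
$$
b_0(n)-b_0(n+1)=\chi^Nv\,q^{N(n+a/2)}\,b_0(n+a).
$$
By the first, $y\ne0$ implies $b_0\ne0$, and $|b_{-k}(n)|=|q|^{(a-1)k^2/2+O(k)}|b_0(n-k)|$. Now apply (11) with $p=q^N$. Since $a(a-1)-N=-1$, we get
$$
\max_{0\le n<a}|b_{-k}(n)|\ge|q|^{-k^2/(2a)+O(k)},
$$
which contradicts convergence.

On a curve $u=\mathrm{const}$, write $y(m,n)=\sum_kb_k(m)(\chi q^{Nk})^nv^k$ with $\chi\notin q^{N\mathbb Z}$. In the same way $|b_{-k}(m)|=|q|^{N(a-1)k^2/2+O(k)}|b_0(m-Nk)|$, and (11) applies to $b_0$ with $p=q$. The lower bound is now $|q|^{-Nk^2/(2a)+O(k)}$, again a contradiction.

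By Riemann–Roch, it follows that every subsheaf of $V|_C$ has degree at most $0$.

**Step 2.** Let $y_\infty=R^{-1}\mathbf F(\rho^{-1}(u,v);q)$, and let $C$ be a curve $v=\mathrm{const}$. We show that if a homomorphism $\phi$ from $V|_C$ to a line bundle of degree zero annihilates $y_\infty$, then $\phi=0$.

As $u\to\infty$, the point $\rho^{-1}(u,v)=(u^{-a}v,u^{-N}v^{a-1})$ tends to the origin. So $r(u)=y_\infty(1,0)/y_\infty(0,0)$ is meromorphic at $u=\infty$, with a pole of order exactly $a$.

Since $\mathcal D$ annihilates row $0$ of $y_\infty$, it factors as
$$
\mathcal D=\Big(\sum_{k=0}^ae_k(\mathsf u)T^k\Big)(T-r(\mathsf u)).
$$
Here $e_a=p_{a+1}$ is a nonzero multiple of $u^{-a}$. For $k<a$ we have $p_k=O(u^{-1})$ by (3). Hence, with $e_{-1}=0$,
$$
e_k=(e_{k-1}-p_k)/r(q^ku)=O(u^{-a-1})\qquad(k<a).
$$

For a solution $y$ put $s(m)=y(m+1,0)-r(q^mu)y(m,0)$. For large $u$, the values $s(0),\dots,s(a-1)$ are coordinates on $\mathrm{Sol}/\mathbb Cy_\infty$. The factorisation expresses $s(a),\dots,s(2a-1)$ in these coordinates with coefficients $O(u^{-1})$.

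Write $\phi(y)=\sum_{0\le m<a}\phi_m(u)s(m)$. Compatibility with $t_{(a,0)}$ gives
$$
\max_m|\phi_m(u)|\le \mathrm{const}\cdot|u|^{-1}\max_m|\phi_m(q^au)| .
$$
So the holomorphic functions $\phi_m$ decay faster than any power of $u$ at infinity, and they vanish.

**Step 3.** We show that $\Omega$ does not annihilate the solution $y_\infty$ of $V'$. Among the curves of Step 2 for $V'$, choose one on which $\Omega\ne0$. On it, the image of $\Omega$ is a nonzero vector bundle $\mathcal I$ of degree at most $0$, by Step 1.

Either $\mathcal I$ has a quotient bundle of negative degree, or it is semistable of degree zero. In both cases it has a nonzero map to a line bundle of degree zero [At]. If $\Omega y_\infty=0$, the composite contradicts Step 2.

**Step 4.** Let $\rho'\in\{\rho,\tilde\rho\}$ be the automorphism attached to $V'$. Pull $\Omega$ back by $\rho'^{-1}$, and apply (9) to the source and the target. By (10), we get a nonzero homomorphism $\Omega^\flat:V'\to V''\otimes M^\flat$ with $M^\flat\in\mathrm{Pic}^0(X)$.

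By Step 3, $\Omega^\flat y_\infty\neq0$, which means that $\Omega\mathbf F\neq0$. Thus $V''\otimes M$ has a nonzero section. By Step 1, $M$ is trivial on the fibres of both projections, so it is trivial. Now (8) finishes the proof. ∎

**Corollary 3.2.** *(a) An isomorphism $\Omega:\tilde V\to V$ satisfies $R\,\Omega\,\tilde R=\Omega$ at $x=0$.*

*(b) At $u=v=1$, we have $\{Ry',Ry\}=\{y',y\}$ for all $q\in\mathbb C^\times$. For exceptional $\zeta$, the pairing $\{y_{\bar\zeta}(q^{-1}),y_\zeta(q)\}$ is a nonzero constant $b_\zeta$ times a power of $q$, and $|b_\zeta|=|b_{\bar\zeta}|$.*

*Proof.* (a) By the proposition, $\Omega^\flat$ is a multiple of $\Omega$. So $R\Omega\tilde R=\chi\Omega$ at $x=0$, for some scalar $\chi$. By Lemma 2.4, the multiplicity of the eigenvalue $1$ differs from the other two multiplicities. Hence $\chi=1$.

(b) Let $|q|<1$. Compare $R$ with the inverse transpose of the operator $R$ for the base $q^{-1}$. This gives an isomorphism $V\cong V\otimes M$ for some line bundle $M$. Taking determinants shows that $M$ is torsion, so $M\in\mathrm{Pic}^0(X)$. By the proposition, $\{Ry',Ry\}=\chi\{y',y\}$, and $\chi=1$ as before.

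This is an identity of Laurent polynomials, so it holds for all $q$. Consequently $\{y_{\bar\zeta}(q^{-1}),y_\zeta(q)\}$ is a Laurent polynomial without zeros in $\mathbb C^\times$. Replacing $\zeta$ by $\bar\zeta$ conjugates its coefficients. ∎

## 4. The state integral

We now construct a map $\tilde V\to V$ that continues across the real axis. The quantities $u,v,q,\tilde u,\tilde v,\tilde q$ make sense for all $x\in\mathbb C^2$ and all complex $\tau\ne-d/c$.

### 4.1. The quantum dilogarithm

In this subsection only, $\tilde\tau$ is the image of $\tau$ under a matrix in $\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$, where $c\ne0$. Put $j=c\tau+d$ and $p=\mathbf e(-\tilde\tau)$. Then $\mathbf e(1/j)=p^c$ and $\mathbf e(\tau/j)=p^{-d}$.

Let $\mathcal G$ be the quotient of $\mathbb C\times\mathbb Z^2$ by the subgroup generated by $(1,0,-c)$ and $(\tau,-1,d)$. For $\mathbf x=(x,k,l)$ and $\mathbf y=(y,k',l')$, the following functions are well defined on $\mathcal G$:
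$$
Y(\mathbf x)=\mathbf e(x)q^k,\qquad \tilde Y(\mathbf x)=\mathbf e(x/j)p^l,\qquad \xi(\mathbf x)=x+\frac{kj+l}c,
$$
$$
\langle\mathbf x,\mathbf y\rangle=\mathbf e\Big(\frac{cxy+ly+l'x}j+ky+k'x\Big)q^{kk'}p^{ll'}.
$$
The map $\xi$ identifies each of the $|c|$ components of $\mathcal G$ with $\mathbb C$. On each pair of components, $\langle\mathbf x,\mathbf y\rangle$ is a constant times $\mathbf e(c\,\xi(\mathbf x)\xi(\mathbf y)/j)$.

This pairing is perfect on the cyclic group $\ker\xi$, because the generator $(-j/c,1,0)$ pairs with itself to $\mathbf e(-d/c)$. For $\varepsilon=(0,1,0)$ and $\tilde\varepsilon=(0,0,1)$ we have $\langle\varepsilon,\cdot\rangle=Y$ and $\langle\tilde\varepsilon,\cdot\rangle=\tilde Y$.

For $\tau\in\mathbb H$ put $\Phi=(qY;q)_\infty/(\tilde Y;p^{-1})_\infty$. Then
$$
(1-qY(\mathbf x))\,\Phi(\mathbf x+\varepsilon)=\Phi(\mathbf x)=(1-p\tilde Y(\mathbf x))\,\Phi(\mathbf x+\tilde\varepsilon).\tag{12}
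$$

We use the following standard facts [Fa], [AK1, Appendix] about Faddeev's function
$$
\Phi_0(z;j)=\frac{(\mathbf e(z);\mathbf e(j))_\infty}{(\mathbf e(z/j);\mathbf e(-1/j))_\infty}.
$$
It extends meromorphically to $j\notin(-\infty,0]$. Let $z\to\infty$ with $|\mathrm{Re}\,z|\le|\mathrm{Im}\,z|$. Then, uniformly for $j$ near a given positive number, $\Phi_0\to1$ if $\mathrm{Im}\,z>0$, and $\Phi_0=\mathbf e(-z^2/2j)\,e^{O(|z|)}$ if $\mathrm{Im}\,z<0$.

**Lemma 4.1.** *$\Phi$ extends meromorphically to $j\notin(-\infty,0]$, and its poles satisfy $c\xi\in\mathbb Z_{\ge0}\,j+\mathbb Z_{\ge0}$. Let $\xi\to\infty$ with $|\mathrm{Re}\,\xi|\le\frac12|\mathrm{Im}\,\xi|+O(1)$. Then, uniformly for $j$ near a given positive number, $\Phi\to1$ if $\mathrm{Im}\,\xi>0$, and $\Phi=\mathbf e(-c\xi^2/2j)\,e^{O(|\xi|)}$ if $\mathrm{Im}\,\xi<0$.*

*Proof.* Split both products according to the index modulo $|c|$. Each of $\varepsilon,\tilde\varepsilon$ generates the group of components. So there is a bijection $r\mapsto r'$ from $\{1,\dots,|c|\}$ to $\{0,\dots,|c|-1\}$ such that $\mathbf x+r\varepsilon-r'\tilde\varepsilon$ has the form $(z_r,0,0)$. Here $z_r=\xi+(rj-r')/c$.

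Pairing the factors accordingly gives $\Phi=\prod_r\Phi_0(z_r;j)$ if $c>0$, and $\Phi=\prod_r\Phi_0(z_r/j;1/j)^{-1}$ if $c<0$. This proves the continuation and the estimates.

Every component of the polar divisor meets the region $\tau\in\mathbb H$. There the definition shows that the poles are the points $(0,k,l)$ with $k,l\ge0$. ∎

### 4.2. The integral

We return to the notation of §3.1.

**Proposition 4.2.** *Let $\tau_0\in\mathbb R$ with $c\tau_0+d>0$. There are a disc $U$ centred at $\tau_0$ and linear maps*
$$
\Omega(x,\tau):\mathrm{Sol}(\tilde u,\tilde v;\tilde q)\to\mathrm{Sol}(u,v;q),
$$
*holomorphic on $\mathbb C^2\times U$, that are compatible with the translations of $x$ by $\Lambda$. For each $\tau\in U$, they do not vanish identically in $x$.*

*Proof.* Apply §4.1 to $\left(\begin{smallmatrix}N\alpha&\beta\\c&d\end{smallmatrix}\right)$ at $\tau$, and to $\left(\begin{smallmatrix}\alpha&\beta\\c&Nd\end{smallmatrix}\right)$ at $N\tau$. This gives groups $\mathcal G_1,\mathcal G_2$ with parameters
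$$
(q_1,p_1,j_1)=(q,\tilde q^{-N},j),\qquad(q_2,p_2,j_2)=(q^N,\tilde q^{-1},Nj).
$$
The homomorphism $\iota:\mathcal G_2\to\mathcal G_1$, $(y,k,l)\mapsto(y,Nk,l)$, preserves $\xi$ and $Y$, and $\tilde Y\circ\iota=\tilde Y^N$. Define
$$
I=\langle\mathbf y_1,\iota\mathbf y_2\rangle\prod_{k=1,2}\Phi_k(\mathbf y_k)\,\langle\mathbf y_k,\mathbf y_k\rangle^{a/2}\langle\mathbf y_k,\mathbf x_k\rangle,\qquad Z(\mathbf x_1,\mathbf x_2)=\int_{\mathcal C}I\,d\xi_1d\xi_2,
$$
where $\xi_k=\xi(\mathbf y_k)$.

*The contour.* For $t\in\mathbb R^2$ let
$$
\Psi(t)=\tfrac12a_1t_1^2+t_1t_2+\tfrac1{2N}a_2t_2^2,\qquad a_k=\begin{cases}a&(t_k\ge0),\\a-1&(t_k<0).\end{cases}
$$
On each of the $c^2$ components, let $\mathcal C$ be the Lipschitz surface $\xi=it+h(t)$, where
$$
h_k(t)=\mathrm{sgn}(c)\Big(-1+\delta\,\frac{|t_k|}{|t|}\,\partial_k\Psi(t)\Big).
$$
Take $\delta>0$ so small that the second term is at most $|t_k|/2$ in modulus. For $\tau$ near $\tau_0$, the value $c\xi_k$ then avoids the cone $\mathbb R_{\ge0}\,j+\mathbb R_{\ge0}$, so $\mathcal C$ avoids the poles.

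*Convergence.* By Lemma 4.1, $I=\mathbf e(c\Psi(\xi)/j)\,e^{O(1+|t|)}$, where $\Psi$ is extended as the quadratic form of the quadrant containing $t$. At $\tau=\tau_0$ this gives
$$
\log|I|\le-\frac{2\pi|c|\delta}{j}\sum_k\frac{|t_k|}{|t|}\,(\partial_k\Psi(t))^2+O(1+|t|).
$$
The sum is continuous and homogeneous of degree two. It is positive for $t\neq0$, because $a_k\ne0$ and $a_1a_2\neq N$. Varying $\tau$ changes the bound by $O(|\tau-\tau_0|\,|t|^2)$. So $Z$ is entire in $\mathbf x$ and holomorphic for $\tau$ in a disc $U$.

*Difference equations.* Write $Y_k=Y(\mathbf y_k)$ and $\tilde Y_k=\tilde Y(\mathbf y_k)$, and take $\mathbf x_k=(x_k,0,0)$. By (12),
$$
\begin{aligned}
(1-q_1Y_1)\,I(\mathbf y+\varepsilon_1)&=q_1^{a/2}u\,Y_1^aY_2\,I, &\quad (1-p_2\tilde Y_2)\,I(\mathbf y+\tilde\varepsilon_2)&=p_2^{a/2}\tilde u\,\tilde Y_2^a\tilde Y_1\,I,\\
(1-q_2Y_2)\,I(\mathbf y+\varepsilon_2)&=q_2^{a/2}v\,Y_1^NY_2^a\,I, &\quad (1-p_1\tilde Y_1)\,I(\mathbf y+\tilde\varepsilon_1)&=p_1^{a/2}\tilde v\,\tilde Y_2^N\tilde Y_1^a\,I.
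\end{aligned}
$$
The poles of $(1-Y_1)\Phi_1$ satisfy $c\xi_1\in j+\mathbb Z_{\ge0}\,j+\mathbb Z_{\ge0}$. So in the integral of $(1-Y_1)I$ we may translate the contour by $j/c$ in $\xi_1$, which turns $\mathcal C$ into $\mathcal C+\varepsilon_1$. The other three shifts are justified in the same way.

Adding $\varepsilon_k$ or $\tilde\varepsilon_k$ to $\mathbf x_k$ multiplies $I$ by $Y_k$ or $\tilde Y_k$. Hence the array
$$
Z(\mathbf x_1+m\varepsilon_1+n'\tilde\varepsilon_1,\ \mathbf x_2+n\varepsilon_2+m'\tilde\varepsilon_2)
$$
lies in $\mathrm{Sol}(u,v;q)$ as a function of $(m,n)$. It lies in $\mathrm{Sol}(\tilde u,\tilde v;\tilde q^{-1})$ as a function of $(m',n')$. Contracting the second factor by the pairing (4) defines $\Omega$. By the definition of $\mathcal G_k$, a translation of $x$ by $\Lambda$ merely translates the indices of the array. Lemma 2.2(a) then gives the compatibility.

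*Nonvanishing.* Suppose that $\Omega(\cdot,\tau_0)=0$. Since (4) is perfect, $Z$ vanishes on $\mathcal G_1\times\mathcal G_2$. Fourier inversion on the finite groups $\ker\xi$ isolates one component of $\mathcal C$. There
$$
\int I_0\,e^{b\cdot\xi}\,d\xi_1d\xi_2=0\qquad(b\in\mathbb C^2),
$$
where $I_0$ is the integrand at $\mathbf x=0$.

Differentiating in $b$ and summing the exponential series, we may insert the factor $e^{\eta(\xi_1^2+\xi_2^2)}$ for small $\eta>0$. With this factor present, the estimate above allows us to deform the contour to $\delta=0$. We obtain a nonzero continuous integrable function of $t$ whose Fourier transform vanishes, a contradiction. Now shrink $U$. ∎

## 5. Proof of Theorem 1.3

For $\gamma\in\Gamma^-$ and exceptional $\zeta$, put
$$
W_{\gamma,\zeta}(\tau)=f_\zeta(\tau)/f_{\bar\zeta}(\gamma\tau).
$$

### 5.1. Continuation across the real axis

**Proposition 5.1.** *$W_{\gamma,\zeta}$ extends to a holomorphic function without zeros on $\mathbb C\setminus\{-d/c\}$. It has modulus one on the real axis.*

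*Proof.* Let $\tau_0\ne-d/c$ be real. Changing all the signs in (2) if necessary, we may assume that $c\tau_0+d>0$. Take $\Omega$ and $U$ from Proposition 4.2.

**Step 1.** The conjugate family $\Omega^*(x,\tau)=\overline{\Omega(-\bar x,\bar\tau)}$ maps $\mathrm{Sol}(\tilde u,\tilde v;\tilde q^{-1})$ to $\mathrm{Sol}(u,v;q^{-1})$. For $\tau\in U\cap\mathbb H$, its transpose $\Omega^\dagger$ is a nonzero homomorphism $V\to\tilde V$. By Proposition 3.1, $\Omega^\dagger\Omega$ is a nonzero scalar $\kappa(\tau)$. So $\Omega$ is an isomorphism there. By analytic continuation,
$$
\{\Omega^*y',\Omega y\}=\kappa(\tau)\{y',y\}\qquad(\tau\in U),\tag{13}
$$
with $\kappa$ holomorphic on $U$. Shrink $U$ so that $\kappa\ne0$ on $U\setminus\{\tau_0\}$.

By Proposition 3.1 and Corollary 3.2(a), on $U\cap\mathbb H$ we have
$$
\Omega\tilde{\mathbf F}=\mu(\tau)\mathbf F,\qquad \Omega(0,\tau)\,y_{\bar\zeta}(\tilde q)=w(\tau)\,y_\zeta(q),
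$$
with $\mu$ and $w$ nonzero. The function $w$, and the second identity, extend holomorphically to $U$. By (7),
$$
W_{\gamma,\zeta}=w/\mu.\tag{14}
$$

For real $\tau$, apply (13) at $x=0$ to $y=y_{\bar\zeta}(\tilde q)$ and $y'=\bar y=y_\zeta(\tilde q^{-1})$. By Corollary 3.2(b), we get $|w|^2=|\kappa|$.

**Step 2.** We show that $|\mu|^2$ has the same boundary values. For large $L$, consider the box of points
$$
x_k=iL+s_k+j_ks'_k,\qquad s_k,s_k'\in[-\tfrac12,\tfrac12]\quad(k=1,2).
$$
After shrinking $U$, Lemma 2.5 applies on this box to both $(u,v)$ and $(\tilde u,\tilde v)$. For $\tau\in U\cap\mathbb H$ we have
$$
\Omega\tilde{\mathbf F}^\circ=B\,\mathbf F^\circ,\qquad B(x,\tau)=\mu(\tau)\,\frac{F(u,v;q)}{F(\tilde u,\tilde v;\tilde q)}.
$$
The function $\log|F|$ is pluriharmonic on the polydisc and vanishes at its centre. So the mean of $\log|F(u,v;q)|$ over $s$ is zero, and the mean of $\log|F(\tilde u,\tilde v;\tilde q)|$ over $s'$ is zero. Hence
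$$
\log|\mu(\tau)|=\int\log|B(x,\tau)|\,ds\,ds' .\tag{15}
$$

Since $B=(\Omega\tilde{\mathbf F}^\circ)(0,0)$, Lemma 2.5 shows that $B$ is continuous up to the real axis. Also $\kappa=B\cdot(\Omega^\dagger\mathbf F^\circ)(0,0)$. So (15) gives, near $\tau_0$,
$$
\mathrm{const}\cdot|\kappa|\le|\mu|\le\mathrm{const},\tag{16}
$$
and $|\mu|$ extends continuously to the real points of $U\setminus\{\tau_0\}$.

Let $\tau\neq\tau_0$ be real and irrational. Applying (13) to the normalised solutions gives
$$
B(x,\tau)\,\overline{B(-\bar x,\tau)}\;\Pi(u,v;q)=\kappa(\tau)\,\Pi(\tilde u,\tilde v;\tilde q).
$$
The box is invariant under $x\mapsto-\bar x$, and (15) holds for every large $L$. For $L$ large enough, both functions $\log|\Pi|$ have mean zero, by Lemma 2.5. Taking means of logarithms gives $|\mu|^2=|\kappa|$.

**Step 3.** By continuity, $|W_{\gamma,\zeta}|$ tends to $1$ at every real point of $U\setminus\{\tau_0\}$. Schwarz reflection extends $W_{\gamma,\zeta}$ to $U\setminus\{\tau_0\}$. By (14) and (16), both $W_{\gamma,\zeta}$ and its reciprocal grow at most polynomially at $\tau_0$, so it is meromorphic there. Having modulus one on the real axis, it is holomorphic and nonzero at $\tau_0$.

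**Step 4.** It remains to exclude zeros and poles in $\mathbb H$. The bundles $V$ and $\tilde V$ form holomorphic families over $\tau\in\mathbb H$. By Grauert's semicontinuity theorem [GR, Ch. 10], the set of $\tau$ with $\mathrm{Hom}(\tilde V,V)\ne0$ is analytic. It contains $U\cap\mathbb H$, so it is all of $\mathbb H$. The same holds for $\mathrm{Hom}(V,\tilde V)$.

By Proposition 3.1, these spaces have dimension one and are spanned by isomorphisms. Since the dimension is constant, Grauert's base change theorem provides generators that are locally holomorphic in $\tau$. Thus (14) holds near every point of $\mathbb H$, with $w$ and $\mu$ holomorphic and nonzero. ∎

### 5.2. The quotient is elementary

We have $\overline{W_{\gamma,\zeta}(\bar\tau)}=1/W_{\gamma,\zeta}(\tau)$. So $W_{\gamma,\zeta}$ has winding number zero around $-d/c$, and its logarithm is a Laurent series in $j$ with imaginary coefficients. Since $\gamma\tau=\alpha/c-1/(Ncj)$, we may write
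$$
\log W_{\gamma,\zeta}(\tau)=s_{\gamma,\zeta}(\tau)-s^*_{\gamma,\zeta}(\gamma\tau)+\mathrm{const}.
$$
Here the constant is imaginary. The functions $s_{\gamma,\zeta}$ and $s^*_{\gamma,\zeta}$ are entire, vanish at $0$, and are imaginary on $\mathbb R$.

Choose $\gamma_0\in\Gamma_0(N)$ with $\gamma_0\infty\neq\infty$. For $\gamma,\gamma'\in\Gamma^-$,
$$
\frac{W_{\gamma,\zeta}(\tau)}{W_{\gamma',\zeta}(\tau)}=\frac{W_{\gamma_0\gamma'^{-1},\bar\zeta}(\gamma'\tau)}{W_{\gamma_0\gamma^{-1},\bar\zeta}(\gamma\tau)}.
$$
By Proposition 5.1, the right side is holomorphic and nonzero at $\tau=\infty$. So $s_{\gamma,\zeta}=s_\zeta$ is independent of $\gamma$. The identity $W_{\gamma^{-1},\bar\zeta}(\gamma\tau)=1/W_{\gamma,\zeta}(\tau)$ then gives $s^*_{\gamma,\zeta}=s_{\bar\zeta}$.

Taking $\gamma'\tau=\gamma(\tau+1)$ shows that $s_\zeta(\tau+1)-s_\zeta(\tau)$ is constant. Hence
$$
s_\zeta(\tau)=2\pi i\lambda_\zeta\tau+\sum_{n\in\mathbb Z}b_nq^n,\qquad\lambda_\zeta\in\mathbb R,\quad b_{-n}=-\bar b_n .
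$$

For $m,n\ge0$ we have $|F_{m,n}|\le(|q|;|q|)_\infty^{-2}$. As $\mathrm{Im}\,\tau\to\infty$ with $\mathrm{Re}\,\tau$ bounded, this gives $\log|f_{\bar\zeta}(\gamma\tau)|\le\mathrm{const}\cdot\mathrm{Im}\,\tau$, while $f_\zeta(\tau)\to1$. So $\exp(-\sum b_nq^n)$ is meromorphic at $q=0$. This forces $b_n=0$ for $n<0$, and hence for all $n\neq0$.

Thus $W_{\gamma,\zeta}$ is a unimodular constant times $\mathbf e(\lambda_\zeta\tau-\lambda_{\bar\zeta}\gamma\tau)$. For $\gamma\tau=-1/(N\tau)$ this gives
$$
\lim_{t\downarrow0}\,t\log|f_{\bar\zeta}|_{q=e^{-t}}=\frac{4\pi^2\lambda_\zeta}{N}.\tag{17}
$$
For real $q$ we have $|f_\zeta|=|f_{\bar\zeta}|$, so $\lambda_\zeta=\lambda_{\bar\zeta}$. This proves Theorem 1.3. ∎

## 6. Proof of Theorems 1.1 and 1.2

We first bound $\lambda$. Let $q=e^{-t}$ and $x>0$. Use $r^2\ge2kr-k^2$ with $k=x/t$, together with Euler's identity. For $m,n\ge0$ we get
$$
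0<F_{m,n}\le\frac{e^{ax^2/(2t)}}{(e^{-ax};q)_\infty\,(q^N;q^N)_\infty}.
$$
By (17),
$$
\frac{4\pi^2\lambda}N\le\frac{ax^2}2+\mathrm{Li}_2(e^{-ax})+\frac{\pi^2}{6N}.
$$
The right side is less than $0.64$ for $(a,x)=(4,\frac13)$, and less than $0.48$ for $(a,x)=(6,\frac14)$. Hence
$$
\lambda<\tfrac14\quad(a=4),\qquad\lambda<\tfrac12\quad(a=6).\tag{18}
$$

In both cases $\Gamma$ has genus zero and one cusp [CN]. So it is generated by elliptic elements, and these have order $2$ or $3$. Every character of $\Gamma$ therefore has order dividing $6$.

### 6.1. Level 31

By Theorem 1.3, $\hat f_1^{\,6}$ is invariant under $\Gamma$. It is nonconstant and holomorphic on $\mathbb H$. So it is a monic polynomial in $T_{31A}$ of degree $6\lambda$, and this degree is $1$ or $2$ by (18).

Stabilisers in $\Gamma$ have order at most $3$, so every root of this polynomial has multiplicity at least $2$. Hence $\lambda=\frac13$ and $q^{-1}f_1^3=T_{31A}+\mathrm{const}$. The constant is zero because $f_1=1+O(q^2)$.

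Finally, the equation $D_1\mathbf F=0$ at $(3,1)$, $(4,1)$ and $(10,2)$ gives
$$
F_{3,1}=F_{5,1}+q^6F_{9,2}+q^7F_{11,2}+q^{20}F_{16,3}.
$$
So $f_1$ is the left side of Theorem 1.2. ∎

### 6.2. Level 13

The product $\hat f_\zeta\hat f_{\bar\zeta}$ transforms by a character of $\Gamma$, so $12\lambda\in\mathbb Z$. Each $\hat f_\zeta$ transforms by a character of $\Gamma_0(13)$. This group has genus zero and two cusps, so it is generated by $\tau\mapsto\tau+1$ and elliptic elements.

Thus $\hat f_\zeta^{\,12}$ is a nonconstant function on $X_0(13)$, holomorphic on $\mathbb H$, with a pole of order $12\lambda$ at each cusp. By (18), it has $2$ or $4$ zeros counted with multiplicity. Each zero has multiplicity at least $4$. So $\lambda=\frac16$, and there is a single zero.

Put $J=(q;q)_\infty/(q^{13};q^{13})_\infty$. The Hauptmodul $t=q^{-1}J^2$ has its zero and its pole at the cusps. Hence $\hat f_\zeta^{\,12}=(t+b)^4/t^2$ for some constant $b$. Since $f_\zeta=1-\zeta q+O(q^2)$, we find
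$$
f_\zeta^3=qJ^{-1}(t+1-3\zeta).\tag{19}
$$

Let $P_0,P_1,P_2$ be the three products in Theorem 1.1, and put $z=P_0/(qP_2)$. Clearly $P_0P_1P_2=J^{-1}$. We use two known identities:
$$
P_0=P_1+qP_2,\qquad t=\frac{z^3-4z^2+z+1}{z(z-1)}.
$$
The first is a case of the three-term theta relation of Weierstrass; see [HB1, §1]. The second goes back to Ramanujan [Be, Ch. 20, Entry 8(i)] and Evans [Ev], and is stated in this form in [JU, Thm. 2.11].

They give $-\zeta P_0-\zeta^2P_1=qP_2(z+\zeta^2)$ and $J^{-1}=q^2P_2^3\,z(z-1)$. Therefore
$$
(-\zeta P_0-\zeta^2P_1)^3=qJ^{-1}\frac{(z+\zeta^2)^3}{z(z-1)}=qJ^{-1}(t+1-3\zeta).
$$
Comparing with (19) and with constant terms, we get $f_\zeta=-\zeta P_0-\zeta^2P_1$. On the other hand, by (1),
$$
f_\zeta=-\zeta(F_{0,0}+qF_{2,1})-\zeta^2(F_{0,0}+q^6F_{7,2}).
$$
The two values of $\zeta$ give the first two identities of Theorem 1.1. The third is their difference divided by $q$, because $F_{2,1}=F_{4,1}+q^4F_{6,2}+q^5F_{7,2}$. ∎

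## 7. The dual sums

### 7.1. Proof of Theorem 1.4(a)

The vectors $(a,1)$ and $(N,a)$ generate the lattice $m\equiv n \pmod{a-1}$, and
$$
Q^*\big((m,n)+r(a,1)+s(N,a)\big)=Q^*(m,n)+Q(r,s)+mr+Nns.\tag{20}
$$
It follows that $\mathbf K^\ell=(K^\ell_{m,n})$ lies in $\mathrm{Sol}(1,1;q^{-1})$.

Put $\omega=(N+a,a+1)$. Suppose that for some $y\in\mathrm{Sol}(1,1;q)$ the limit
$$
y_{\lim}(\nu)=\lim_{k\to\infty}q^{Q^*(\nu-k\omega)}\,y(\nu-k\omega)
$$
exists for all $\nu\in\mathbb Z^2$. We claim that
$$
\{\mathbf K^\ell,y\}=y_{\lim}(-\ell,0).\tag{21}
$$

To see this, compute the pairing as $[z,D_2y^+]$, with the origin moved to $-k\omega$. Rescale $y$ by $q^{Q^*}$ and $z$ by $q^{-Q^*}$. The terms $T$ and $S$ then acquire factors $O(q^k)$. By (20), the last terms of $D_1$ and $D_2$ become the plain translations by $(a,1)$ and $(N,a)$. In the limit:

- $y_{\lim}$ is invariant under these two translations;
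- $y^+$ becomes $1_{m\ge an}\,y_{\lim}$;
- row $0$ of $D_2y^+$ becomes $1_{0\le m\le a-2}\,y_{\lim}$;
- $z$ becomes the indicator function of $n-m\equiv\ell$.

This proves (21).

By (20) and dominated convergence,
$$
\mathbf F_{\lim}(-\ell,0)=\frac{\Theta_\ell}{(q;q)_\infty(q^N;q^N)_\infty}.
$$
Next, $\sigma(\nu-k\omega)=k(N+1,a-1)+O(1)$ and $\sigma^2(\nu-k\omega)=k(a-1,2)+O(1)$. The values of $\mathbf F$ at these points tend to $1$. Substituting in $\psi$, the rescaled values of $R\mathbf F$ and $R^2\mathbf F$ have moduli $|q|^{N(a-1)k^2/2+O(k)}$ and $|q|^{(a-1)k^2/2+O(k)}$. So their limits vanish. By (7) and (21),
$$
f_\zeta\,\{\mathbf K^\ell,y_\zeta\}=\frac{\Theta_\ell}{(q;q)_\infty(q^N;q^N)_\infty}.
$$

The $\bar\zeta$-component of $\mathbf K^\ell$ is $\frac13g^\ell_\zeta\,y_{\bar\zeta}(q^{-1})$. By Corollary 3.2(b), $\{\mathbf K^\ell,y_\zeta\}$ is therefore $g^\ell_\zeta$ times a monomial independent of $\ell$. The inequality $Q^*(m,n)\ge Nn^2/(2a)$ shows that $g^0_\zeta=1+O(q)$, so this monomial is $1$. ∎

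### 7.2. Proof of Theorem 1.4(b)

By part (a), $A_\ell=\Theta_\ell/\vartheta$, where $\vartheta=\eta(\tau)\eta(31\tau)\hat f_1$ and $\eta$ is Dedekind's function. In particular $A_{-\ell}=A_\ell$.

By Theorem 1.2 and [HB2, §3], $\vartheta$ is the cusp form of weight one on $\Gamma_0(31)$ with quadratic character. It satisfies $\vartheta(-1/(31\tau))=-i\sqrt{31}\,\tau\,\vartheta(\tau)$.

With respect to $Q^*$, the lattice $m\equiv n\pmod5$ is even of determinant $155$, and its dual is $\mathbb Z\times\frac1{31}\mathbb Z$. Moreover $31\,Q^*(n,m/31)=Q^*(m,n)$. Poisson summation gives
$$
\Theta_\ell\Big(\frac{-1}{31\tau}\Big)=\frac{-i\sqrt{31}\,\tau}{\sqrt5}\sum_{k\bmod5}\mathbf e\Big(\frac{k\ell}5\Big)\Theta_k(\tau),
$$
which proves the Fricke law.

The sum $\sum_\ell\Theta_\ell\Theta_{2\ell}$ is the theta series of an even lattice of rank four with discriminant group $(\mathbb Z/31)^2$. So it has weight two on $\Gamma_0(31)$. Together with the Fricke law, this shows that
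$$
\sum_\ell A_\ell A_{2\ell}=A_0^2+4A_1A_2
$$
is invariant under $\Gamma$.

This function is holomorphic on $\mathbb H$, by the definition of $g_1^\ell$. From $\Theta_0=1+O(q^3)$, $\Theta_1\Theta_2=O(q^3)$ and $\vartheta=q-q^2+O(q^4)$, its expansion is $q^{-2}+2q^{-1}+3+O(q)$. It therefore equals $T_{31A}^2+2T_{31A}-3$. ∎
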